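\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title{A Classification of Product and Quotient Dominance in Large Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ is product-dominant if its subsets with $|AA|>|AA^{-1}|$ outnumber those with $|AA|<|AA^{-1}|$, and quotient-dominant in the opposite case. Amit et al.\ recently gave an asymptotic sufficient condition for each property. We determine the dominance of every group of order at least $300$. Let $T$ be the number of involutions of such a group, and let $r(z)$ be the number of square roots of $z$. Then $G$ is product-dominant if and only if $T>\sum_{z\in Z(G)}3^{-r(z)/2}$. In all other cases, including the infinitely many in which equality holds, $G$ is quotient-dominant or an elementary abelian $2$-group. The criterion fails for a group of order $150$, so the threshold is optimal within a factor of two. We also prove that the difference between the numbers of subsets of the two kinds is asymptotic to $\sum_A(|AA|-|AA^{-1}|)$, uniformly over all finite groups, and has the same sign from order $300$ onward. Among the applications, we settle the dicyclic, generalized dihedral, and abelian groups in this range.
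\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A finite set $A$ of integers is called MSTD (more sums than differences) if $|A+A|>|A-A|$. Commutativity suggests that this should be unusual, yet Martin and O'Bryant \cite{MO} proved that a positive proportion of the subsets of a long interval are MSTD. For a subset $A$ of a finite group $G$, the analogous comparison is between the \textbf{product set} and the \textbf{quotient set}
\begin{align}
AA\ :=\ \{xy:x,y\in A\},\qquad AA^{-1}\ :=\ \{xy^{-1}:x,y\in A\}.
\end{align}
We call $A$ \textbf{MPTQ}, \textbf{MQTP}, or \textbf{balanced} according as $d(A):=|AA|-|AA^{-1}|$ is positive, negative, or zero. The group is \textbf{product-dominant} if its MPTQ sets outnumber its MQTP sets, and \textbf{quotient-dominant} if its MQTP sets outnumber its MPTQ sets.

Zhao \cite{ZhaoGroups} counted MPTQ sets in broad families of abelian groups by means of union bounds and independent sets in graphs. Miller and Vissuet \cite{MV} showed that almost every subset of a large group is balanced, and conjectured that non-abelian dihedral groups are product-dominant. Ascoli et al.\ \cite{Ascoli} extended the conjecture to non-abelian generalized dihedral groups. Mandal and Neetu \cite{MN} studied small subsets of dicyclic groups.

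The closest work to ours is that of Amit, Chen, Housholder, Im, Khan, Miller, Palomares, and Pradhan \cite{Amit}. Write $Z$ for the center of $G$, $T$ for the number of involutions, and $R$ for the number of elements with central square. Their main theorem states that along a sequence with $|G|\to\infty$, the groups are eventually
\begin{enumerate}[(a)]
\item product-dominant if $|Z|=o(T)$,
\item quotient-dominant if $T\sqrt3^{\,R/|Z|}=o(|Z|)$.
\end{enumerate}
With a computation for small orders, this led them to a proof of the Miller--Vissuet conjecture. They left open the groups satisfying neither condition, singling out the dicyclic groups. They also found groups of orders $36$ and $48$ in which the mean of $d(A)$ has the opposite sign to the dominance, and asked what causes such examples.

\subsection{Main results}
Throughout, $N:=|G|$, $C(g)$ is the centralizer of $g$, and $r(g):=\#\{x\in G:x^2=g\}$.

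\begin{defn}
The \textbf{dominance index} of $G$ is
\begin{align}
\Delta\ =\ \Delta(G)\ :=\ T-\sum_{z\in Z}3^{-r(z)/2}.
\end{align}
We also set $D:=\sum_{A\subseteq G}\sgn d(A)$ and $M_1:=\sum_{A\subseteq G}d(A)$. Thus $D$ is the number of MPTQ sets minus the number of MQTP sets.
\end{defn}

Our main result makes no assumption on the structure of the group.

\begin{thm}\label{thm:main}
Let $G$ be a finite group of order at least $300$.
\begin{enumerate}[(i)]
\item If $\Delta>0$, then $G$ is product-dominant.
\item If $\Delta\leq0$, then $G$ is quotient-dominant, unless it is an elementary abelian $2$-group, in which case all of its subsets are balanced.
\end{enumerate}
In every case, $D$ and $M_1$ have the same sign.
\end{thm}

In particular, the mean of $d(A)$ predicts the dominance incorrectly for only finitely many groups. In fact it also predicts the size of the majority.

\begin{thm}\label{thm:moment}
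There is an absolute constant $c>0$ such that every finite group of sufficiently large order $N$ satisfies
\begin{align}
|D-M_1|\ \leq\ \exp(-cN/\log N)\,|M_1|.
\end{align}
\end{thm}

The restriction on the order in Theorem \ref{thm:main} cannot be removed, or even halved.

\begin{thm}\label{thm:example}
The group $S_3\times C_{25}$, of order $150$, has $\Delta>0$ and is quotient-dominant.
\end{thm}

Theorem \ref{thm:main} allows both little-$o$ hypotheses of \cite{Amit} to be replaced by plain inequalities (Corollary \ref{cor:old}). It also shows (Corollary \ref{cor:families}) that, from order $300$ onward,
\begin{itemize}
\item dicyclic and generalized quaternion groups are product-dominant,
\item non-abelian generalized dihedral groups are product-dominant, as conjectured in \cite{Ascoli},
\item groups of even order with trivial center are product-dominant, and
\item abelian groups of exponent greater than $2$ are quotient-dominant.
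\end{itemize}

The index arises because the first approximation to $D$ is $\Delta\cdot3^{N/2}$. The difficulty is that this term can cancel, and then leading-order counts of MPTQ and MQTP sets cannot tell which are more numerous. For instance, $\Delta(S_3\times K)=0$ for every group $K$ of odd order with $|Z(K)|=27$, and $\Delta$ is exponentially small for the product of a dicyclic group with $C_3$. We prove that a positive index is never too small, that a small non-positive index severely restricts the group, and that these ties are broken in favor of quotients.

The paper is organized as follows. Section \ref{sec:graphs} estimates independent sets in forbiddance graphs, and Section \ref{sec:ineq} turns the estimates into bounds for $D$ and $M_1$. Section \ref{sec:index} studies the size of $\Delta$, and Section \ref{sec:ties} treats the ties. Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:moment}. Section \ref{sec:apps} contains Theorem \ref{thm:example} and the applications, and Section \ref{sec:future} lists open problems. Numerical inequalities asserted for all $N\geq300$ (or $N\geq600$) follow by evaluating at the endpoint and comparing logarithmic derivatives.

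\section{Forbiddance graphs}\label{sec:graphs}

We use the graphs of \cite{ZhaoGroups,Amit}. The graph $\mc F_P(g)$ has vertex set $G$ and joins $x$ to $y$ when $xy=g$. The graph $\mc F_Q(g)$ joins them when $xy^{-1}=g$. Loops are allowed, and a looped vertex belongs to no independent set. The independent sets of these graphs are the sets $A$ with $g\notin AA$ and $g\notin AA^{-1}$, respectively. Let $i(\Gamma)$ denote the number of independent sets of $\Gamma$, and put
\begin{align}
\beta\ :=\ 7^{1/4},\qquad \lambda\ :=\ \sqrt3/\beta,\qquad\text{so that}\quad\log\lambda\ =\ 0.0628286\ldots.
\end{align}

\begin{defn}
Let $P(g):=\beta^{-N}i(\mc F_P(g))$ and $P(g,h):=\beta^{-N}i(\mc F_P(g)\cup\mc F_P(h))$. Define $Q(g)$ and $Q(g,h)$ in the same way from $\mc F_Q$.
\end{defn}

A cycle of length $\ell$ has $L_\ell=\phi^\ell+(-\phi)^{-\ell}$ independent sets, where $\phi=(1+\sqrt5)/2$ and cycles of lengths $1$ and $2$ are a loop and an edge. From this formula,
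\begin{align}\label{eq:lucas}
L_2\ =\ 3,\qquad L_4\ =\ \beta^4,\qquad L_\ell^{1/\ell}\ \leq\ 18^{1/6}\ <\ \beta\exp(-0.0047)\quad(\ell\neq2,4).
\end{align}

\subsection{One forbidden element}
The next lemma comes from the cycle decomposition in \cite[Sections 3 and 7]{Amit}. We include the short proof.

\begin{lem}\label{lem:one}
Let $g\in G$, and let $p_g$ be the permutation $x\mapsto x^{-1}g$ of $G$.
\begin{enumerate}[(i)]
\item $Q(g)=\lambda^N$ if $\ord(g)=2$, $Q(g)=1$ if $\ord(g)=4$, and $Q(g)\leq\exp(-0.0047N)$ otherwise.
\item $P(g)\leq\lambda^{|C(g)|}3^{-r(g)/2}$, with equality if $g^2\in Z$.
\item For odd $k\geq 1$, the permutation $p_g^k$ has exactly $r(g^k)$ fixed points.
\end{enumerate}
\end{lem}

\begin{proof}
All components of $\mc F_Q(g)$ are cycles of length $\ord(g)$, which gives (i).

The components of $\mc F_P(g)$ are the cycles of $p_g$, and $p_g^2(x)=g^{-1}xg$. Hence $C(g)$ consists of $r(g)$ loops and $(|C(g)|-r(g))/2$ edges. All other cycles have length at least $3$, and length exactly $4$ if $g^2\in Z$. Now (ii) follows from \eqref{eq:lucas}.

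For (iii), write $k=2j+1$ and $x=g^{j+1}y$. Then $p_g^k(x)=g^{-j}x^{-1}g^{j+1}$ equals $x$ if and only if $y^{-2}=g^k$.
\end{proof}

\subsection{Two forbidden elements}
We need two known inequalities. The double cover $\Gamma\times K_2$ has vertices $(x,0)$ and $(x,1)$ for each vertex $x$ of $\Gamma$, with $(x,0)$ joined to $(y,1)$ when $x$ and $y$ are adjacent.

\begin{thm}\label{thm:known}
Let $\Gamma$ be a finite simple graph, and let $d_v$ denote the degree of $v$.
\begin{enumerate}[(i)]
\item \textup{(Zhao \cite{ZhaoIndep})} We have $i(\Gamma)^2\leq i(\Gamma\times K_2)$.
\item \textup{(Sah, Sawhney, Stoner, and Zhao \cite{SSSZ})} If $\Gamma$ has no isolated vertex, then
\[
i(\Gamma)\ \leq\ \prod_{uv\in E(\Gamma)}\bigl(2^{d_u}+2^{d_v}-1\bigr)^{1/(d_ud_v)}.
\]
\end{enumerate}
\end{thm}

Part (i) remains true with loops. Indeed, deleting the looped vertices preserves $i(\Gamma)$ and replaces the double cover by an induced subgraph.

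\begin{lem}\label{lem:two}
Let $g\neq h$, and let $H$ be the stabilizer of the set $\{g,h\}$ under conjugation.
\begin{enumerate}[(i)]
\item $P(g,h)\leq1$ and $Q(g,h)\leq1$.
\item $P(g,h)\leq\exp(-0.035N+0.06|H|)$.
\item If $gh=hg$, then $P(g,h)\leq\exp(-0.035(N-|H|))$.
\end{enumerate}
\end{lem}

\begin{proof}
If $g$ and $h$ are involutions, then $\mc F_Q(g)\cup\mc F_Q(h)$ is a simple $2$-regular graph, so $Q(g,h)\leq1$ by \eqref{eq:lucas}. Otherwise $Q(g,h)\leq\min\{Q(g),Q(h)\}\leq1$.

Let $\Gamma'$ be the double cover of $\mc F_P(g)\cup\mc F_P(h)$. It is simple, and $\beta^{2N}P(g,h)^2\leq i(\Gamma')$. The edges from $(x,0)$ to $(y,1)$ with $xy\in\{g,h\}$ form a $2$-regular spanning subgraph. Hence $i(\Gamma')\leq\beta^{2N}$, proving (i).

Both copies of $x$ in $\Gamma'$ have degree
\[
\bigl|\{x^{-1}g,\,x^{-1}h,\,gx^{-1},\,hx^{-1}\}\bigr|\ =\ \bigl|\{g,h\}\cup x\{g,h\}x^{-1}\bigr|.
\]
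This is $2$ for $x\in H$, and $3$ or $4$ otherwise. As in \cite[Section 4]{Amit}, we distribute the edge factors of Theorem \ref{thm:known}(ii) among the vertices. If weights $w_2,w_3,w_4$ satisfy $2^a+2^b-1\leq w_a^bw_b^a$ whenever an edge joins degrees $a$ and $b$, then $i(\Gamma')\leq\prod_vw_{d_v}$. The weights $w_2=5/3$ and $w_3=w_4=15^{1/6}$ satisfy all six conditions, so
\[
P(g,h)\ \leq\ (w_2/\beta)^{|H|}(w_3/\beta)^{N-|H|}.
\]
Since $w_2/\beta<\exp(0.025)$ and $w_3/\beta<\exp(-0.035)$, we obtain (ii). If $gh=hg$, then $g,h\in H$, so no edge joins $H$ to its complement. We may then take $w_2=\beta$, which gives (iii).
\end{proof}

\section{The dominance inequalities}\label{sec:ineq}

\begin{prop}\label{prop:ineq}
For every finite group,
\begin{align}\label{eq:close}
|D-M_1|\ \leq\ \binom N2\beta^N.
\end{align}
Let $X$ denote either $\beta^{-N}D$ or $\beta^{-N}M_1$. Then, for every $Y\subseteq G\setminus Z$,
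\begin{align}
X\ &\geq\ \Delta\lambda^N-N\lambda^{N/2}-\binom N2,\label{eq:lower}\\
X\ &\leq\ \Delta\lambda^N+\sum_{\ord(g)\neq2}Q(g)-\sum_{g\in Y}P(g)+\sum_{\{g,h\}\subseteq Z\cup Y}P(g,h),\label{eq:upper}
\end{align}
where the last sum runs over two-element subsets. In particular,
\begin{align}\label{eq:crude}
X\ \leq\ \Delta\lambda^N+N-\sum_{g\in Y}P(g)+\binom{|Z|+|Y|}2.
\end{align}
\end{prop}

\begin{proof}
Put $p:=N-|AA|$ and $q:=N-|AA^{-1}|$, so that $d(A)=q-p$. Both $\xi=d(A)$ and $\xi=\sgn d(A)$ satisfy
\[
\min\{q,1\}-p\ \leq\ \xi\ \leq\ q-\min\{p,1\}.
\]
For the sign, the left inequality is checked separately for $p=0$, $p=1$, and $p\geq2$, and the right one is symmetric. Therefore, for integers $0\leq q'\leq q$ and $0\leq p'\leq p$,
\[
q'-\binom{q'}2-p\ \leq\ \xi\ \leq\ q-p'+\binom{p'}2.
\]
We sum over $A$. Taking $p'=p$ and $q'=q$ and using Lemma \ref{lem:two}(i) gives \eqref{eq:close}.

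Next let $q'$ count the involutions missing from $AA^{-1}$, and let $p'$ count the elements of $Z\cup Y$ missing from $AA$. Lemma \ref{lem:one} shows that
\[
\sum_{\ord(g)=2}Q(g)-\sum_{z\in Z}P(z)\ =\ \Delta\lambda^N,
\]
and that $P(g)\leq\lambda^{N/2}$ for $g\notin Z$. Together with Lemma \ref{lem:two}(i), this gives \eqref{eq:lower} and \eqref{eq:upper}. Finally, each term of the first and last sums in \eqref{eq:upper} is at most $1$, which gives \eqref{eq:crude}.
\end{proof}

We keep the notation $X$, so that each statement about $X$ applies to both $D$ and $M_1$.

\section{\texorpdfstring{The dominance index $\Delta$}{The dominance index}}\label{sec:index}

Let $Z^2:=\{z^2:z\in Z\}$, and put
\begin{align}
m\ :=\ |Z^2|,\qquad e\ :=\ |Z:Z^2|,\qquad n\ :=\ |G:Z|.
\end{align}
Thus $N=men$, $e$ is a power of $2$, and $Z$ contains $e-1$ involutions. Let $Z_1=Z^2,Z_2,\dots,Z_e$ be the cosets of $Z^2$ in $Z$. Let $s_i$ be the number of cosets $xZ$ with $x^2\in Z_i$, and let $s:=\sum_is_i$.

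\begin{lem}\label{lem:s}
We have $r(z)=es_i$ for $z\in Z_i$. Consequently,
\begin{align}\label{eq:delta}
T\ =\ es_1-1,\qquad \Delta\ =\ T-m\sum_{i=1}^e3^{-es_i/2}.
\end{align}
Moreover, $s\leq n$. If $n$ is odd, then $s=s_1=1$. If $n$ is even, then $s$ and all $r(z)$ with $z\in Z$ are even, and $T$ is odd.
\end{lem}

\begin{proof}
Multiplication by $w\in Z$ shows that $r(zw^2)=r(z)$. Counting the $x$ with $x^2\in Z_i$ therefore gives $mr(z)=|Z|s_i$. Since $r(1)=T+1$, \eqref{eq:delta} follows. The number $s$ counts the square roots of the identity in $G/Z$, so it is $1$ for odd $n$ and even for even $n$. In the latter case $es_i$ is even, because either $e$ is even, or $e=1$ and $s_i=s$.
\end{proof}

When $n$ is odd, \eqref{eq:delta} becomes
\begin{align}\label{eq:odd}
\Delta\ =\ -(m-1)(e-1)-m3^{-e/2}\ <\ 0.
\end{align}
When $n$ is even, we consider the truncations
\begin{align}
\Delta_j\ :=\ T-\sum_{z\in Z,\ r(z)\leq2j}3^{-r(z)/2}\ \in\ 3^{-j}\mathbb Z\qquad(j\geq0).
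\end{align}
These are non-increasing in $j$ and eventually equal $\Delta$. The key observation is that $\Delta$ can be very small only if one of them vanishes.

\begin{lem}\label{lem:gap}
If $n$ is even and no $\Delta_j$ is zero, then
\begin{align}
|\Delta|\ \geq\ \exp(-N/100-25/4).
\end{align}
In particular, this bound holds whenever $\Delta>0$.
\end{lem}

\begin{proof}
Let $n_j:=\#\{z\in Z:r(z)=2j\}$, so that $\sum_j2jn_j\leq N$. Since $|\Delta_j|\geq3^{-j}$,
\[
|\Delta_{j-1}|\ \leq\ |\Delta_j|+n_j3^{-j}\ \leq\ (1+n_j)|\Delta_j|.
\]
As $|\Delta_0|\geq1$, it follows that $-\log|\Delta|\leq\sum_{j\geq1}\log(1+n_j)$.

Let $\psi(\tau):=\max_{x\geq0}(\log(1+x)-\tau x)$. This non-increasing function equals $\tau-1-\log\tau$ on $(0,1]$ and vanishes for $\tau\geq1$. We apply $\log(1+n_j)\leq\tau n_j+\psi(\tau)$ with $\tau=2j/100$ to each $j\geq1$ with $n_j>0$. There are at most $e$ such $j$, and $2j$ is a multiple of $e$ for each. Hence
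\[
-\log|\Delta|\ \leq\ \frac N{100}+\sum_{k=1}^e\psi\Bigl(\frac{ke}{100}\Bigr).
\]
For $e=1,2,4$ the last sum is less than $3.7$, $5.2$, $6.1$, respectively. For $e\geq8$ it is at most $(100/e)\int_0^1\psi=50/e\leq25/4$.

Finally, if $\Delta>0$, then $n$ is even by \eqref{eq:odd}, and $\Delta_j\geq\Delta>0$ for all $j$.
\end{proof}

For moderate orders we need a sharper bound. Its proof is a short case check, given in Appendix \ref{app}.

\begin{lem}\label{lem:small}
If $N<600$ and $\Delta>0$, then $\Delta\geq1/27$.
\end{lem}

We now restrict the groups whose index is non-positive but too small to use directly.

\begin{prop}\label{prop:cases}
Suppose that $N\geq300$, that $\Delta\leq0$, and that $G$ is not an elementary abelian $2$-group. Then one of the following holds.
\begin{enumerate}[(a)]
\item $|\Delta|\lambda^N>\max\bigl\{N+\binom{|Z|}2,\ \exp(N/50)\bigr\}$.
\item There is $g\notin Z$ with $g^2\in Z$ whose number $\nu$ of conjugates satisfies one of:
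\begin{itemize}
\item $|Z|=T\cdot3^{(T+1)/2}$ with $T\geq3$ odd, and $\nu\leq T$;
\item $|Z|=36$ and $\nu\leq4$;
\item $|Z|=72$ and $\nu\leq63$.
\end{itemize}
\item $T=1$ and $|Z|=6$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\veps:=13\cdot3^{-N/26}$. For $N\geq300$,
\begin{align}\label{eq:eps}
\veps\ <\ \min\bigl\{3^{-9},\ 3^{-N/42},\ \exp(-N/100-25/4)\bigr\},
\end{align}
and $\veps\lambda^N>13\exp(N/50)>N+N^2/32$. A non-abelian group has $|Z|\leq N/4$, so it satisfies (a) as soon as $|\Delta|\geq\veps$.

Suppose first that $n$ is odd. If $e=1$ or $m\geq2$, then $|\Delta|\geq|Z|/4$ by \eqref{eq:odd}, and (a) is immediate. Otherwise $Z$ is an elementary abelian Sylow $2$-subgroup. By the Schur--Zassenhaus theorem, $G=Z\times K$, where $K\neq1$ has odd order and trivial center. Groups of odd order less than $21$ are abelian, so $e\leq N/21$. Thus $|\Delta|=3^{-e/2}>\veps$, and (a) holds.

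We may now assume that $n$ is even, so that $G$ is non-abelian, and that $|\Delta|<\veps$. By Lemma \ref{lem:gap} and \eqref{eq:eps}, some $\Delta_j$ vanishes. Call $z\in Z$ \emph{high} if $r(z)>2j$ and \emph{low} otherwise. Then
\begin{align}\label{eq:split}
T\ =\ \sum_{z\text{ low}}3^{-r(z)/2},\qquad|\Delta|\ =\ \sum_{z\text{ high}}3^{-r(z)/2}.
\end{align}

If $e=1$, then every $z\in Z$ has $r(z)=T+1$, so \eqref{eq:split} gives $|Z|=T\cdot3^{(T+1)/2}$. No involution is central, so $T\neq1$, and any involution is an element as in (b).

Let $e\geq2$. The high elements fill some number $\ell$ of the cosets $Z_i$, so there are $t:=m\ell$ of them. Clearing denominators in the first equation of \eqref{eq:split} gives $T\equiv|Z|-t\pmod2$. Hence $t$ is odd. By convexity, $|\Delta|\geq t\cdot3^{-N/(2t)}$. This bound increases with $t$ and equals $\veps$ at $t=13$. Therefore
\begin{align}
m\text{ and }\ell\text{ are odd},\qquad m\ell\ \leq\ 11.
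\end{align}
Let $I$ be the set of indices $i$ for which $Z_i$ is low and $s_i>0$.

\emph{Case 1: $I=\emptyset$.} The identity is high, so $3^{-(T+1)/2}\leq|\Delta|<3^{-9}$. Thus
\[
T\ =\ |Z|-t\ =\ m(e-\ell)\ \geq\ 19.
\]
Since $e\mid T+1$, we have $t\equiv1\pmod e$. If $t=1$, then $s=s_1=1$, whereas $s$ is even. So $e\leq8$, and $e=2$ is impossible because $m\leq11$. If $e=4$, then $(m,\ell)$ is one of $(5,1),(3,3),(9,1)$. If $e=8$, it is $(3,3)$ or $(9,1)$. In both cases only $(9,1)$ gives $T\geq19$. Then $s=s_1=(T+1)/e$, which for $e=4$ is the odd number $7$. Hence $e=8$, $|Z|=72$, and $T=63$. Only seven involutions are central, and any other is an element as in (b).

\emph{Case 2: $I\neq\emptyset$.} By \eqref{eq:split}, the number
\[
f\ :=\ m\sum_{i\in I}3^{-es_i/2}\ =\ T-m(e-\ell-|I|)
\]
is a positive integer. Since $f\leq11(e-1)3^{-e/2}$, we have $e\leq4$.

If $e=2$, then $T=f\leq11/3$. A high identity would force $T\geq19$ as before, so the identity is low. Thus $m=T\cdot3^{(T+1)/2}\leq11$, which gives $T=1$ and $m=3$. This is (c).

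If $e=4$, let $\sigma:=\max_{i\in I}s_i$. Then $9^\sigma f=m\sum_{i\in I}9^{\sigma-s_i}$, and the last sum is $1$, $2$, or $3$ modulo $9$ because $|I|\leq3$. Hence $3^{2\sigma-1}\mid m$. It follows that $\sigma=1$, $m\in\{3,9\}$, and $f=m|I|/9$. If $m=3$, then $|I|=3$ and $T=f=1$, contradicting $4\mid T+1$. So $m=9$, $\ell=1$, $|Z|=36$, and $T=27-8|I|$. We cannot have $I=\{1\}$, since that would give both $T=19$ and $T=4s_1-1=3$. Thus some $z\in Z\setminus Z^2$ has exactly four square roots. They are non-central and are permuted by conjugation, so (b) holds.
\end{proof}

\section{Breaking the ties}\label{sec:ties}

In cases (b) and (c), the non-central elements can decide the outcome. To prove Theorem \ref{thm:moment} at the same time, we keep track of
\begin{align}
W\ :=\ |\Delta|\lambda^N+\sum_{g\notin Z}P(g).
\end{align}
Below, $c_0$ denotes a sufficiently small positive absolute constant.

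\begin{lem}\label{lem:b}
In case (b) of Proposition \ref{prop:cases}, we have $X<0$ and $W\geq\exp(c_0N/\log N)$.
\end{lem}

\begin{proof}
Let $Y:=gZ$ and $k:=|C(g):Z|\geq2$, so that $N=\nu k|Z|$. Every element of $Y$ has central square and centralizer $C(g)$. Its square roots lie in $C(g)\setminus(Z\cup Y)$, so the average of $r$ over $Y$ is at most $k-2$. By Lemma \ref{lem:one}(ii) and convexity,
\begin{align}\label{eq:coset}
\sum_{y\in Y}P(y)\ \geq\ 3|Z|\mu^k,\qquad\text{where }\mu\ :=\ \lambda^{|Z|}/\sqrt3.
\end{align}
By \eqref{eq:crude}, $X<0$ will follow from $3\mu^k\geq\nu k+2|Z|$.
\begin{itemize}
\item If $|Z|=27$, then $\nu\leq3$, so $k\geq4$. As $\mu>3$, we have $3\mu^k>3k+54$.
\item If $|Z|=36$, then $\nu\leq4$. As $\mu>5.5$, we have $3\mu^k>4k+72$.
\item Otherwise $|Z|\geq72$ and $\nu<|Z|$. As $\mu>|Z|/2$, we have $3\mu^k>(k+2)|Z|$.
\end{itemize}
Finally, $|Z|\geq27$ gives $\mu\geq\exp(0.04|Z|)$, so $W\geq\exp(0.04N/\nu)$ by \eqref{eq:coset}. This suffices because $\nu\leq\max\{63,2\log_3N\}$.
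\end{proof}

For the rest of the section, assume that $N\geq300$, $T=1$, and $|Z|=6$. Write $Z=\langle u\rangle\times U$, where $u$ is the involution and $|U|=3$. Let $\rho:=r(u)$ be the number of elements of order $4$. Then
\begin{align}\label{eq:deltac}
\Delta\ =\ -3^{1-\rho/2}.
\end{align}
Suppose that $\rho>0$. Let $\langle v_1\rangle,\dots,\langle v_k\rangle$ represent the conjugacy classes of subgroups of order $4$, all of which are cyclic. Let $6c_i$ be the order of the normalizer of $\langle v_i\rangle$, with $c_1\leq\dots\leq c_k$. Then
\begin{align}\label{eq:rho}
\frac{3\rho}N\ =\ \sum_{i=1}^k\frac1{c_i}.
\end{align}
A $2$-group with one involution is cyclic or generalized quaternion (see \cite[Chapter 5]{Gor}), so there are two possibilities.
\begin{itemize}
\item[(C)] The Sylow $2$-subgroups are cyclic. Then $k=1$ and $c_1$ is even.
\item[(Q)] They are generalized quaternion. Then $k\leq3$, each $c_i$ is divisible by $4$, $|C(v_i)|=3c_i$, and at most one $c_i$ is divisible by $8$.
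\end{itemize}
To justify (Q), recall that a generalized quaternion group has three classes of subgroups of order $4$, and each such subgroup lies in a copy of $Q_8$, where it is inverted. If the order is at least $16$, exactly one of these subgroups has a normalizer of order greater than $8$. Sylow's theorem now gives all the assertions.

\begin{lem}\label{lem:c1}
In case (c) of Proposition \ref{prop:cases}, we have $X<0$.
\end{lem}

\begin{proof}
If $\rho\leq N/12$, then $|\Delta|\lambda^N\geq3\exp(0.017N)>N+15$, and we use \eqref{eq:crude} with $Y=\emptyset$.

Otherwise the sum in \eqref{eq:rho} exceeds $1/4$. In case (C) this forces $c_1=2$, and then $C(v_1)=\langle v_1\rangle\times U$. In case (Q) some $c_i$ is $4$ or $12$, since $1/8+2/20<1/4$. So there is an index $i$ for which $v:=v_i$ satisfies
\[
(c_i,|C(v)|)\ \in\ \{(2,12),\ (4,12),\ (12,36)\}.
\]
Let $Y$ be the union of the conjugates of $vZ$. The only elements of order $4$ in $vZ$ are $v^{\pm1}$, so $|Y|=N/c_i$. Each $y\in Y$ has central square, order divisible by $4$, and a centralizer of order $|C(v)|$. A square root of $y$ would be an element of that centralizer with order divisible by $8$, so $r(y)=0$. Thus $P(y)$ equals $\lambda^{12}>2.1$ or $\lambda^{36}>9.6$, according as $|C(v)|$ is $12$ or $36$.

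At most $|Y|(N/4+6)$ two-element subsets of $Z\cup Y$ meet $Y$, and each has a stabilizer of order at most $2|C(v)|$. By Lemma \ref{lem:two}(ii), their contribution to \eqref{eq:upper} is at most
\[
|Y|\,(N/4+6)\exp\bigl(-0.035N+0.12|C(v)|\bigr).
\]
This is less than $0.1|Y|$ if $|C(v)|=12$, and less than $0.2|Y|$ if $|C(v)|=36$. In all three cases, $\sum_{y\in Y}P(y)$ exceeds this contribution by at least $N/2$.

The pairs inside $Z$ contribute at most $15$. Also, $\rho\leq N/4$ by \eqref{eq:rho}, and $\exp(-0.0047N)<1/4$. Hence Lemma \ref{lem:one}(i) bounds the first sum in \eqref{eq:upper} by $\rho+(N-\rho)/4\leq7N/16$. Altogether,
\[
X\ \leq\ \frac{7N}{16}+15-\frac N2\ <\ 0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:c2}
In case (c) of Proposition \ref{prop:cases}, we have $W\geq\exp(c_0N)$ for all sufficiently large $N$.
\end{lem}

\begin{proof}
If $\rho\leq N/10$, then $|\Delta|\lambda^N\geq\exp(0.007N)$ by \eqref{eq:deltac}. So assume that $\sum_i1/c_i>3/10$. We use bars for images in $\bar G:=G/Z$. Every involution of $\bar G$ has exactly two lifts of order $4$, and they are mutually inverse. Therefore the $\bar v_i$ represent the distinct classes of involutions of $\bar G$, and $|C_{\bar G}(\bar v_i)|=c_i$.

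In case (C) we have $c_1=2$. Then $|\bar G|$ is twice an odd number, so $\bar G$ has a subgroup $O$ of index $2$. The involution $\bar v_1$ acts on $O$ without non-trivial fixed points, so $O$ is abelian and is inverted by $\bar v_1$. Choose $g$ of odd order $a$ with $1\neq\bar g\in O$. Its conjugates lie in $gU\cup g^{-1}U$, so $|C(g)|\geq N/6$.

Since $p_g^{2a}$ is the identity, the vertices on odd cycles of $\mc F_P(g)$ are the fixed points of $p_g^a$. By Lemma \ref{lem:one}(iii) there are two of them, namely the loops at $g^{(a+1)/2}$ and $g^{(a+1)/2}u$. As $L_\ell>\phi^\ell$ for even $\ell$,
\[
P(g)\ \geq\ \beta^{-N}\sqrt3^{\,|C(g)|-2}\phi^{N-|C(g)|}\ \geq\ \tfrac13\exp(0.006N).
\]

In case (Q) we have $1/c_1\leq1/4$, so $k\geq2$ and $c_2<40$. We use the classical device, familiar from Brauer and Fowler \cite{BF}, that two non-conjugate involutions generate a dihedral group with a central involution. Thus each of the $n/c_2$ conjugates of $\bar v_2$ commutes with an involution of $C_{\bar G}(\bar v_1)$. Some involution of $\bar G$ therefore commutes with at least $n/(c_1c_2)$ elements, and a lift $v$ of order $4$ has $|C(v)|\geq N/3200$.

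The Sylow $2$-subgroups of $C(v)$ have $v$ in their center, so they are cyclic. Hence the subgroups of order $8$ in $C(v)$, if there are any, are conjugate in $C(v)$. Each is normalized by itself and by $U$, and contains exactly two square roots of $v$. It follows that $r(v)\leq|C(v)|/12$, and Lemma \ref{lem:one}(ii) gives $P(v)\geq\exp(0.017|C(v)|)$.
\end{proof}

\section{\texorpdfstring{Proof of Theorems \ref{thm:main} and \ref{thm:moment}}{Proof of the main theorems}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Delta>0$, and put $x:=N\lambda^{-N/2}$. For $N\geq300$ we have $x<0.025$, so \eqref{eq:lower} gives
\[
X\lambda^{-N}\ \geq\ \Delta-x-x^2/2\ \geq\ \Delta-1.02x.
\]
We claim that $x\leq0.82\Delta$. For $N<600$ this follows from Lemma \ref{lem:small}. For $N\geq600$ it follows from Lemma \ref{lem:gap}, because then $x\exp(N/100+25/4)<\exp(-0.2)<0.82$. Thus
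\begin{align}\label{eq:positive}
X\ \geq\ 0.1\,\Delta\lambda^N\ >\ 0,
\end{align}
and both $D$ and $M_1$ are positive.

Now suppose that $\Delta\leq0$. In an elementary abelian $2$-group every subset satisfies $A=A^{-1}$, so all subsets are balanced and $D=M_1=0$. For any other group we apply Proposition \ref{prop:cases}. In case (a), inequality \eqref{eq:crude} with $Y=\emptyset$ gives $X<0$. Lemmas \ref{lem:b} and \ref{lem:c1} give $X<0$ in cases (b) and (c). So both $D$ and $M_1$ are negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
We may assume that $G$ is not an elementary abelian $2$-group. If $\Delta>0$, then \eqref{eq:positive} and Lemma \ref{lem:gap} give $\beta^{-N}M_1\geq\exp(0.05N)$ for large $N$. If $\Delta\leq0$, then \eqref{eq:crude} with $Y=G\setminus Z$ gives $-\beta^{-N}M_1\geq W-N^2$. Moreover, $W\geq\exp(c_0N/\log N)$ for large $N$, by Proposition \ref{prop:cases} and Lemmas \ref{lem:b} and \ref{lem:c2}. In either case the theorem follows from \eqref{eq:close}, with $c=c_0/2$.
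\end{proof}

\section{\texorpdfstring{Proof of Theorem \ref{thm:example} and other applications}{An exceptional group and other applications}}\label{sec:apps}

\subsection{An exceptional group}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Here $Z=C_{25}$, $T=3$, and $r(z)=4$ for all $z\in Z$. Thus $\Delta=3-25/9=2/9$, and $\Delta\lambda^{150}<2753$. We apply \eqref{eq:upper} with $Y=G\setminus Z$. The first sum is at most $147$.

Each of the $75$ elements $g$ of even order has $g^2\in Z$, $|C(g)|=50$, and $r(g)=0$. These contribute $75\lambda^{50}>1735$ to the second sum.

Each of the other $50$ non-central elements has $|C(g)|=75$, $r(g)=1$, and $g^3\in Z$. So $p_g^6$ is the identity, and $p_g^3$ has $r(g^3)=4$ fixed points. Hence $\mc F_P(g)$ consists of one loop, $37$ edges, one triangle, and $12$ hexagons. It has $3^{37}\cdot4\cdot18^{12}=(2/3)^{14}3^{75}$ independent sets. These elements contribute $50(2/3)^{14}\lambda^{150}>2121$.

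For the last sum, we sort the $\binom{150}2=11175$ pairs and apply Lemma \ref{lem:two}.
\begin{center}
\begin{tabular}{lrrr}
Pair $\{g,h\}$ & Number & $|H|$ & Bound on $P(g,h)$\\ \hline
Both central, or a conjugacy class & $325$ & $150$ & $1$\\
Any other pair in $C_3\times C_{25}$ & $2450$ & $75$ & $0.073$\\
Any other commuting pair & $2775$ & $50$ & $0.031$\\
Non-commuting and conjugate & $75$ & $50$ & $1$\\
Non-commuting and not conjugate & $5550$ & $25$ & $0.024$
\end{tabular}
\end{center}
The total is less than $800$. Therefore $\beta^{-150}D<2753+147-1735-2121+800<0$.
\end{proof}

\subsection{Families of groups}
We first strengthen the two conditions of \cite{Amit}.

\begin{cor}\label{cor:old}
Let $N\geq300$. If $|Z|\leq T$, then $G$ is product-dominant. If $T\sqrt3^{\,R/|Z|}\leq|Z|$, then $G$ is quotient-dominant.
\end{cor}

\begin{proof}
Since $r(1)>0$, we have $\Delta>T-|Z|$. Since $\sum_{z\in Z}r(z)=R$, convexity gives $\Delta\leq T-|Z|\sqrt3^{\,-R/|Z|}$. An elementary abelian $2$-group fails the second hypothesis, as $(N-1)\sqrt3>N$. Both claims now follow from Theorem \ref{thm:main}.
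\end{proof}

\begin{cor}\label{cor:families}
Let $N\geq300$.
\begin{enumerate}[(i)]
\item If $G$ is a non-abelian generalized dihedral group, or has even order and trivial center, then $G$ is product-dominant.
\item If $|Z|=2$ and $4\mid N$, then $G$ is product-dominant. This includes the dicyclic groups, the generalized quaternion groups, and $\mathrm{SL}_2(q)$ for odd $q$.
\item If $|G:Z|$ is odd, and in particular if $G$ is abelian or has odd order, then $G$ is quotient-dominant or an elementary abelian $2$-group.
\item If $|Z|$ is odd, then $G$ is product-dominant when $|Z|<T\cdot3^{(T+1)/2}$, and quotient-dominant otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), either $T\geq N/2>|Z|$ or $T\geq1=|Z|$, so Corollary \ref{cor:old} applies. It also applies in (ii) unless $T=1$. In that case $G$ has an element of order $4$, so both central elements have at least two square roots, and $\Delta\geq1/3$. Part (iii) follows from \eqref{eq:odd}. Part (iv) follows from \eqref{eq:delta} with $e=1$.
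\end{proof}

\section{Future work}\label{sec:future}

Two finite problems remain.
\begin{enumerate}
\item The least threshold for which Theorem \ref{thm:main} holds lies between $151$ and $300$. We have not determined it. Is $S_3\times C_{25}$ an exception of the largest possible order?
\item The generalized dihedral conjecture of \cite{Ascoli} is reduced here to orders below $300$. The same is true of the classification of groups for which $D$ and $M_1$ differ in sign. Proposition \ref{prop:ineq} holds at every order and may shorten both computations.
\end{enumerate}

\appendix

\section{The index of groups of order below 600}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:small}]
By \eqref{eq:odd}, $n$ is even. Hence $s$ is even and $ms<600/e$. We use \eqref{eq:delta} throughout, along with the bounds $\Delta_j\geq3^{-j}$, which hold because $\Delta>0$.

\emph{The case $e=1$.} If $T\leq5$, then $27\Delta$ is an integer. Otherwise $s\geq8$ and $m<75$, so $\Delta>7-75/81$.

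\emph{The case $e\geq8$.} Here $\Delta\geq\Delta_0-ms/81\geq1-75/81=2/27$.

\emph{The case $e=2$.} Write $a:=s_1\geq1$ and $b:=s_2$. Then $a\equiv b\pmod2$, $m(a+b)<300$, and
\[
\Delta\ =\ 2a-1-m(3^{-a}+3^{-b}).
\]
If $a,b\leq3$, then $27\Delta$ is an integer. So assume that $\max\{a,b\}\geq4$.
\begin{itemize}
\item If $a=1$, then $m\leq2$ and $\Delta\geq1/3-2/81$.
\item If $a=2$ and $b=4$, then $81\Delta=243-10m\geq3$.
\item If $a=2$ and $b\geq6$, then $m\leq26$ and $\Delta\geq1/9-26/729$.
\item If $a\geq4$ and $b\leq1$, then $m<3(2a-1)$ and $\Delta\geq1/3-3(2a-1)3^{-a}\geq2/27$.
\item If $a\geq4$ and $b=2$, then $m<50$ and $\Delta>7-500/81$.
\item If $a,b\geq3$, then $m<50$ and $\Delta>5-100/27$.
\end{itemize}

\emph{The case $e=4$.} Now $ms<150$ and $\Delta=T-m\Sigma$, where $\Sigma:=\sum_i9^{-s_i}$ and $T=4s_1-1$. If no $s_i$ equals $1$, then $\Delta\geq\Delta_0-ms/162\geq2/27$, because $9^{-k}\leq k/162$ for $k\geq2$. If no $s_i$ equals $2$, then similarly $\Delta\geq\Delta_2-ms/2187\geq93/2187$. Otherwise, since $s$ is even, the $s_i$ are $1,2,a,b$ in some order, with $a$ odd and $b$ even.
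\begin{itemize}
\item Let $b=0$ and $a=1$. Then $T\in\{3,7\}$, and $81\Delta=81T-100m\geq43$.
\item Let $b=0$ and $a\geq3$. Then $1.12<\Sigma<1.125$ and $T\in\{3,7,4a-1\}$. For $T=3,7,11,19$, positivity gives $m\leq2,6,9,16$, respectively, so $\Delta>1/4$. For $T\geq27$ we have $s\geq10$ and $m\leq14$, so $\Delta>1$.
\item Let $b\geq2$. Then $s\geq6$, $m\leq24$, and $\Sigma\leq20/81$, so $\Delta>1$ unless $T=3$. Suppose that $T=3$. If $a=1$, then $\Sigma>19/81$, so $m\leq12$ and $\Delta\geq3-240/81=1/27$. If $a\geq3$, then $s\geq8$, $m\leq18$, and $\Sigma\leq100/729$, so $\Delta>1/2$.
\end{itemize}
In every case $\Delta\geq1/27$.
\end{proof}

\end{document}
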